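\documentclass[onecolumn,prb,amsmath,amssymb,floatfix]{revtex4-1}
\newcommand{\av}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\sh}{\mathcal{D}}

\begin{document}

\title{Exact crossover function for the damping of phase fluctuations
in one-dimensional Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Starting from quantum hydrodynamics, we calculate the zero-temperature
damping $\gamma_k$ of the sound mode of a weakly interacting,
non-integrable Bose gas in one dimension, for all wavevectors small
compared with the inverse healing length. So far this rate was known only
far below and far above the scale $k_*$ at which the quasi-particles turn
from fermions into phonons, where it is proportional to $k^8$ and to $k^7$.
We reduce the sum over all decay channels to the mean value of one local
operator in the quantum Korteweg--de Vries model, and evaluate this mean
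value exactly. The result is
$\gamma_k=\Lambda^2k_*^6F(k/k_*)/(3072\,m\,m_*^3\rho c^3)$, where $m$ is
the boson mass, $\rho$ the density, $c$ the sound velocity, $m_*$ the
effective mass of the fermions, and $\Lambda$ a static parameter which
vanishes for the Lieb--Liniger gas. The universal function $F$ is given in
closed parametric form. It behaves as $x^8/40$ for $x\ll1$ and as $4x^7/5$
for $x\gg1$. For a concave phonon dispersion the same calculation gives the
decay rate of the quantum soliton, which crosses over from $k^8$ to
$k^{11/3}$.
\end{abstract}

\maketitle

\section{Introduction}

In two and three dimensions the phonon of a superfluid Bose gas decays at
zero temperature by splitting into two phonons~\cite{Beliaev58}. Lange,
Kopietz and Kreisel~\cite{Lange12} derived the rate of this process for any
dimension $D>1$ from Popov's hydrodynamic action~\cite{Popov72}. For $D=1$
they used a self-consistent approximation~\cite{Andreev80,Samokhin98} and
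found a nearly Lorentzian line of relative half-width
$1.32\,K^{-1/2}k/k_0$. Here $k_0=2mc$ is the inverse healing length, and
the Luttinger parameter $K=\pi\rho/mc$ is large at weak coupling.

A width proportional to $k^2$ is present even in the integrable
Lieb--Liniger gas~\cite{Lieb63}, whose excitations do not decay, so it is
not an inverse lifetime~\cite{Ristivojevic14}. It describes the spread of a
bare phonon over many eigenstates. The actual quasi-particle appears as an
algebraic singularity at the edge of this
continuum~\cite{Khodas07,Imambekov08}. It is a fermion~\cite{Rozhkov05} for
$k\ll k_*\sim k_0/\sqrt K$ and a Bogoliubov phonon for $k\gg k_*$.
Pustilnik and Matveev~\cite{Pustilnik14,Pustilnik15} obtained its energy
throughout the crossover, which is governed by the quantum
Korteweg--de Vries (KdV) model.

The quasi-particle decays once integrability is broken, for example by
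three-body collisions or by a finite interaction range. For $k\ll k_*$ the
rate is proportional to $k^8$, as shown in
Refs.~\onlinecite{Khodas07b,Matveev13}. For $k_*\ll k\ll k_0$ Ristivojevic
and Matveev found a rate proportional to $k^7$, and they extended their
calculation to larger momenta~\cite{Ristivojevic14,Ristivojevic16}. The
duality between the two perturbative regimes is discussed in
Ref.~\onlinecite{Protopopov14}. At $k\sim k_*$ neither expansion applies,
because final states with any number of phonons or fermions contribute at
the same order. Ref.~\onlinecite{Ristivojevic16} leaves this crossover open
and matches the two limits by order of magnitude only. We know of no later
solution.

In this work we calculate the damping for arbitrary $k/k_*$. A sum rule
expresses it through the mean value of a single local operator, so that no
form factors are needed. We then determine this mean value from the
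conservation laws and the Galilean symmetry of the quantum KdV model. The
main result is given by Eqs.~(\ref{eq:gamma}), (\ref{eq:q}) and
(\ref{eq:F}). We set $\hbar=1$ and take $k>0$.

\section{Effective Hamiltonian for right-moving fluctuations}
\label{sec:H}

The long-wavelength Hamiltonian for the phase $\varphi$ and the local
density $n$ is
\begin{equation}
H=\int dx\Bigl[\frac{n(\partial_x\varphi)^2}{2m}+\varepsilon(n)
+\frac{\kappa(n)}{2}(\partial_xn)^2\Bigr].
\label{eq:H0}
\end{equation}
A pair potential with Fourier transform $u_0+u_2k^2+\ldots$ and a
three-body contact coupling $u_3$ give
\begin{equation}
\varepsilon(n)=\frac{u_0n^2}{2}+\frac{u_3n^3}{6},\qquad
\kappa(n)=\frac1{4mn}+u_2 ,
\label{eq:micro}
\end{equation}
but we keep both functions general. At mean density $\rho$ the sound
velocity obeys $mc^2=\rho\varepsilon''(\rho)$. We work to leading order in
$1/K$ and $k/k_0$, with no restriction on the ratio $k/k_*$.

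The algebra is shortest in Lagrangian variables~\cite{Matveev12}. From now
on $x$ labels a fluid element by its equilibrium position. Let $\xi$ be the
gradient of its displacement and $\Pi$ the momentum density conjugate to
the displacement. Then $n=\rho/(1+\xi)$ and
\begin{equation}
H=\int dx\Bigl[\frac{\Pi^2}{2m\rho}+U(\xi)+\frac{C(\xi)}2\xi_x^2\Bigr],
\qquad U=\frac{\rho\,\varepsilon(n)}{n},\qquad
C=\frac{n^5\kappa(n)}{\rho^3},
\end{equation}
where a subscript $x$ denotes a derivative. Since
$\partial_\xi=-(n^2/\rho)\partial_n$, we have
$\partial_\xi^3U=-n^4(3\varepsilon''+n\varepsilon''')/\rho^2$. We introduce
right- and left-moving fields by
\begin{equation}
\xi=-\eta(R+L),\qquad \Pi=m\rho c\,\eta\,(R-L),\qquad
\eta^2=\frac1{4\pi m\rho c}=\frac{1}{Kk_0^2}.
\end{equation}
They satisfy $[R(x),R(x')]=-[L(x),L(x')]=-2\pi i\,\delta'(x-x')$. With
$\chi=R+L$, the expansion of $H$ reads
\begin{equation}
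H=\int\frac{dx}{2\pi}\Bigl[\frac c2(R^2+L^2)+\frac{\chi^3}{6m_*}
+\frac{g\chi^4}{24}+\frac{\zeta+\zeta'\chi}{2}\chi_x^2+\ldots\Bigr].
\label{eq:Hexp}
\end{equation}
Products of fields at one point are normal ordered throughout. The
coefficients, evaluated at $\xi=0$, are
\begin{equation}
\frac1{m_*}=-2\pi\eta^3\partial_\xi^3U
=\frac{3+\rho\varepsilon'''/\varepsilon''}{4m\sqrt K},\qquad
\zeta=2\pi\eta^2C=\frac{\rho\kappa}{2mc},
\label{eq:coef}
\end{equation}
together with $g=2\pi\eta^4\partial_\xi^4U$ and
$\zeta'=-2\pi\eta^3\partial_\xi C$. We assume that $m_*$ is positive and of
order $m\sqrt K$, and that $|\zeta|$ is of order $c/k_0^2$.

The leading terms containing only $R$ are $cP+H_{\rm KdV}$, with the
momentum $P=\int dx\,R^2/4\pi$ and
\begin{equation}
H_{\rm KdV}=\frac{T+\beta V}{m_*},\qquad
T=\int\frac{dx}{2\pi}\frac{R^3}{6},\qquad
V=\int\frac{dx}{2\pi}\frac{R_x^2}{2}.
\label{eq:KdV}
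\end{equation}
The length $\beta$ defines the crossover scale $k_*$ through
\begin{equation}
\beta=m_*\zeta=\frac{\sigma}{12k_*},\qquad \sigma={\rm sgn}\,\zeta .
\label{eq:kstar}
\end{equation}
For a contact interaction $\sigma=+1$ and $k_*=k_0/(4\sqrt K)$. On a ring
of length $\ell$ we write
$R=\sum_{p>0}\sqrt{2\pi p/\ell}\,(\hat a_pe^{ipx}+{\rm h.c.})$, which gives
\begin{equation}
V=\sum_pp^3\hat a_p^\dagger\hat a_p,\qquad
T=\frac12\sum_{p,p'}\sqrt{\frac{2\pi pp'(p+p')}{\ell}}\,
\bigl(\hat a_p^\dagger\hat a_{p'}^\dagger\hat a_{p+p'}+{\rm h.c.}\bigr).
\label{eq:modes}
\end{equation}
At total momentum $k$ the operator $H_{\rm KdV}$ is a finite matrix. Its
off-diagonal elements are non-negative and connect all phonon
configurations. By the Perron--Frobenius theorem its highest eigenstate
$|k\rangle$ is non-degenerate and has positive components. This state is
the quasi-particle. For $\sigma=+1$ it is Lieb's type I excitation, while
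for $\sigma=-1$ it becomes the KdV soliton at large
momentum~\cite{Pustilnik15}.

Every other right-moving eigenstate $|f\rangle$ of momentum $k$ lies below
$|k\rangle$ by some energy $\Omega_f>0$. The quasi-particle can therefore
decay only by exciting left-movers. The leading process emits one
left-moving phonon of momentum $-q$. Energy and momentum conservation give
$q\simeq\Omega_f/2c\ll k$, and each further left-moving phonon costs a
factor of order $(\eta q)^2$. We need the coupling of $R$ to the slowly
varying field $L_s$ of this phonon. Gradients of $L_s$ are negligible, so
total derivatives multiplying $L_s$ can be dropped. In terms of the two
parts $h_T=R^3/6m_*$ and $h_V=\zeta R_x^2/2$ of the KdV energy density,
Eq.~(\ref{eq:Hexp}) gives three contributions of the same order.

(i) The terms with $g$ and $\zeta'$ give
$L_s[m_*g\,h_T+(\zeta'/\zeta)h_V]$.

(ii) The cubic term contains $L_sR^2/2m_*$. Under $H_{\rm KdV}$ the density
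$R^2/2$ is conserved, and its current is $2h_T+3h_V$ up to a total
derivative. In the transition the right-movers gain momentum $q$ and the
eigenvalue of $H_{\rm KdV}$ drops by $2cq$. The continuity equation thus
allows us to replace $R^2/2$ by $-(2h_T+3h_V)/2c$ in the matrix element.

(iii) The cubic term also contains $RL^2/2m_*$, where one factor $L$ may be
virtual. The equation of motion
$\partial_tL=\partial_x(cL+R^2/2m_*-\zeta R_{xx})$ has a source which moves
to the right with velocity $c$. It induces the field
$L_v=-(R^2/2m_*-\zeta R_{xx})/2c$, and hence the coupling
$L_sRL_v/m_*=-L_s(3h_T+2h_V)/(2m_*c)$.

The sum of the three contributions is
\begin{equation}
L_s\Bigl[\Bigl(m_*g-\frac{5}{2m_*c}\Bigr)(h_T+h_V)
+\Bigl(\frac{\zeta'}{\zeta}-m_*g\Bigr)h_V\Bigr].
\end{equation}
The integral of $h_T+h_V$ is conserved and causes no transitions as
$q/k\to0$. For the second coefficient, Eq.~(\ref{eq:coef}) gives
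$\zeta'/\zeta-m_*g=\eta\,\partial_\xi\ln|\partial_\xi^3U/C|$. The
perturbation responsible for the decay is therefore
\begin{equation}
H'=-\eta\zeta\Lambda\int\frac{dx}{2\pi}\,L_s\frac{R_x^2}{2},\qquad
\Lambda=\rho\frac{\partial}{\partial\rho}
\ln\left|\frac{3\varepsilon''+\rho\varepsilon'''}{\rho\,\kappa}\right|.
\label{eq:Hprime}
\end{equation}
For the interactions (\ref{eq:micro}) this gives
\begin{equation}
\Lambda=\frac{4u_3\rho}{3u_0+4u_3\rho}-\frac{4m\rho u_2}{1+4m\rho u_2},
\label{eq:Lambda}
\end{equation}
which vanishes for the Lieb--Liniger gas, as integrability requires.

\section{Sum rule for the damping}
\label{sec:sum}

Let us first separate the damping from the overall line width. Since
$\partial_x\varphi\propto R-L$, the spectral function of phase fluctuations
near $\omega=ck$ is proportional to the energy distribution of the bare
phonon $\hat a_k^\dagger|0\rangle$. By Eq.~(\ref{eq:modes}), its variance
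under $H_{\rm KdV}$ is
\begin{equation}
(\delta\omega)^2=\frac1{2m_*^2}\int_0^kdp\,kp(k-p)=\frac{k^4}{12m_*^2}
\label{eq:width}
\end{equation}
for every $k/k_*$. This equals the variance of the rectangular line known
from the fermionic regime~\cite{Pereira06}. For a contact interaction
$\delta\omega/ck=(\sqrt3/4)K^{-1/2}k/k_0$, which is the scale estimated in
Ref.~\onlinecite{Lange12}. The distribution ends at the energy of
$|k\rangle$. The decay of this state rounds the edge on the scale
$\gamma_k=1/(2\tau_k)$, where $\tau_k$ is the lifetime. We call $\gamma_k$
the damping.

The amplitude for $L_s$ to create a phonon is $\sqrt{2\pi q/\ell}$. For
$q\ll k$ the golden rule gives
\begin{equation}
\frac1{\tau_k}=2\pi(\eta\zeta\Lambda)^2\int_0^\infty dq\,q
\sum_f|\langle f|V|k\rangle|^2\,\delta(\Omega_f-2cq)
=\frac{\zeta^2\Lambda^2}{8m\rho c^3}
\sum_f\Omega_f|\langle f|V|k\rangle|^2 .
\label{eq:golden}
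\end{equation}
For a general initial state the last sum would be restricted to
$\Omega_f>0$. Because $|k\rangle$ is the highest state, there is no
restriction, and completeness yields
\begin{equation}
\sum_f\Omega_f|\langle f|V|k\rangle|^2
=\frac1{2m_*}\langle k|[V,[V,T]]|k\rangle .
\end{equation}
The double commutator multiplies each vertex of $T$ by
$[(p+p')^3-p^3-p'^3]^2=9[pp'(p+p')]^2$. Replacing $R$ by $R_{xx}$
multiplies it by $-[pp'(p+p')]^2$. Hence
$[V,[V,T]]=-\frac32\int dx\,R_{xx}^3/2\pi$. We define
\begin{equation}
\av{O}=\lim_{\ell\to\infty}\int_0^\ell\frac{dx}{2\pi}
\langle k|O(x)|k\rangle,\qquad
k_*^8\,F(k/k_*)=-\av{R_{xx}^3}.
\label{eq:Fdef}
\end{equation}
Eliminating $\zeta$ with Eq.~(\ref{eq:kstar}), we arrive at
\begin{equation}
\gamma_k=\frac{\Lambda^2k_*^6}{3072\,m\,m_*^3\,\rho c^3}\,F(k/k_*).
\label{eq:gamma}
\end{equation}
The function $F$ depends on the gas only through the sign $\sigma$. While
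calculating it we measure momenta in units of $k_*$, so that
$\beta=\sigma/12$.

Two properties of $F$ follow directly. For $k\to0$ the term $\beta V$ is
negligible, and $T$ is the bosonized kinetic energy of free fermions of
unit mass. The state $|k\rangle$ then contains one fermion lifted by $k$
from the Fermi point, so that
$\sqrt{p\ell/2\pi}\,\hat a_p|k\rangle=|k-p\rangle$. This gives
\begin{equation}
F(k)\simeq6\int_{p+p'<k}dp\,dp'\,[pp'(p+p')]^2=\frac{k^8}{40},
\qquad k\to0 .
\label{eq:small}
\end{equation}
For any $k$, the components of $|k\rangle$ are positive,
$pp'(p+p')\le k^3/4$, and $\langle T\rangle\le k^2/2$. Therefore
\begin{equation}
0\le F(k)\le6\Bigl(\frac{k^3}{4}\Bigr)^2\frac{k^2}{2}=\frac{3k^8}{16}.
\label{eq:bound}
\end{equation}

\section{Mean values of local operators}
\label{sec:mean}

The Hellmann--Feynman theorem does not give $\av{R_{xx}^3}$, since this
operator does not occur in $H_{\rm KdV}$. We shall instead relate it to
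conserved currents. Reducing local fields modulo commutators with the
charges is an idea known from Ref.~\onlinecite{Babelon97}. The finite
version that we need is derived below.

We use the following result of Buryak and Rossi~\cite{Buryak16}, with their
parameter $\varepsilon^2$ set equal to $-12\beta$. There are mutually
commuting local charges $Q_a$, $a=0,1,2,\ldots$, such that
\begin{equation}
Q_0=\int\frac{dx}{2\pi}R,\qquad Q_1=P,\qquad Q_2=T+\beta V,\qquad
\sh Q_{a+1}=Q_a .
\label{eq:charges}
\end{equation}
Here $\sh$ is the generator of the Galilean shift $R\to R+{\rm const}$. We
say that a local operator has \emph{level} $N$ if each of its monomials,
with $r$ fields and $j$ derivatives, satisfies
\begin{equation}
j\ \mbox{even},\qquad r+j/2\le N\le r+j,
\label{eq:level}
\end{equation}
and has a coefficient equal to a real number times $\beta^{r+j-N}$. The
density of $Q_a$ has level $a+1$. We keep only the terms of
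Ref.~\onlinecite{Buryak16} which survive for $\ell\to\infty$, and
accordingly define normal ordering by subtracting the contraction
$-1/(x-x')^2$. This differs from the ordering of the $\hat a_p$ by terms of
order $\ell^{-2}$, which do not affect Eq.~(\ref{eq:Fdef}).

The charges generate commuting flows $\partial_aO=-i[Q_{a+1},O]$, with
$\partial_0=\partial_x$. We define local operators $w_{ab}$ without
constant term by
\begin{equation}
\partial_x^2w_{ab}=\partial_a\partial_bR .
\label{eq:w}
\end{equation}
These are the tau-symmetric densities of the hierarchy~\cite{Buryak20}. To
see that they exist, note that $\partial_aR=\partial_xw_{a0}$ with
$w_{a0}=2\pi\,\delta Q_{a+1}/\delta R$. By Eq.~(\ref{eq:charges}) this is a
density of $Q_a$. As $Q_a$ is conserved, $\partial_bw_{a0}$ is a total
derivative $\partial_xw_{ab}$. Thus $w_{ab}=w_{ba}$ is the current of $Q_a$
under the flow $\partial_b$.

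Each Wick contraction trades two fields for two derivatives, so $w_{ab}$
has level $a+b+1$. In particular, only $w_{00}=R$ contains the monomial
$R$. Applying $\sh$ to Eq.~(\ref{eq:w}) and using
$[\sh,\partial_a]=\partial_{a-1}$, we find
\begin{equation}
\sh w_{ab}=w_{a-1,b}+w_{a,b-1}+\delta_{a0}\delta_{b0},
\label{eq:Dw}
\end{equation}
where terms with a negative index are absent.

Being non-degenerate, $|k\rangle$ is an eigenstate of all charges. For
$a\ge1$ we call the eigenvalues $q_a(k)$, so that $q_1=k$. Let $|f\rangle$
be any other common eigenstate, and let $\omega_a$ be the difference of the
eigenvalues of $Q_{a+1}$ in the two states. By Eq.~(\ref{eq:w}),
$\omega_d\langle f|w_{ab}|k\rangle$ is symmetric in $a,b,d$. Since
$\omega_0$ and $\omega_1$ cannot both vanish, it follows that
\begin{equation}
\langle f|w_{ab}(x)|k\rangle=\omega_a\omega_b\,\phi_f(x),
\label{eq:rank}
\end{equation}
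with $\phi_f$ independent of $a$ and $b$. This has two consequences.

The first is a factorization of the kind found by
Zamolodchikov~\cite{Zamolodchikov04,Smirnov17}. Insert a complete set of
states into the mean value of
\begin{equation}
w_{ad}(x+\epsilon)\,w_{be}(x-\epsilon)
-w_{ae}(x+\epsilon)\,w_{bd}(x-\epsilon).
\label{eq:split}
\end{equation}
By Eq.~(\ref{eq:rank}) all terms with $f\ne k$ cancel. The remainder,
$\langle w_{ad}\rangle\langle w_{be}\rangle
-\langle w_{ae}\rangle\langle w_{bd}\rangle$, is independent of $\epsilon$
and of order $\ell^{-2}$. Let $M_{ab|de}$ be the coefficient of
$\epsilon^0$ in the Wick expansion of (\ref{eq:split}). It is a local
operator of level $a+b+d+e+2$, and
\begin{equation}
\av{M_{ab|de}}=0 .
\label{eq:M0}
\end{equation}

For the second consequence we take for $|f\rangle$ the quasi-particle with
a neighboring momentum $k'$. Then Eq.~(\ref{eq:rank}) gives
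\begin{equation}
\langle k'|w_{ab}|k\rangle
=\frac{q_{b+1}(k')-q_{b+1}(k)}{k'-k}\,\langle k'|w_{a0}|k\rangle .
\label{eq:offdiag}
\end{equation}
These matrix elements are Fourier components of the profiles of $w_{ab}$
and $w_{a0}$ around a single localized excitation. For $k'\to k$ they tend
to the diagonal elements, except for the contribution of the uniform
background $R\sim1/\ell$ which keeps $Q_0$ equal to zero. For $a\ge1$ this
background contributes nothing as $\ell\to\infty$, because the operators do
not contain the monomial $R$. We obtain
$\av{w_{ab}}=q_a\,dq_{b+1}/dk$. This is the usual rule that current equals
charge times group velocity; see Ref.~\onlinecite{Borsi20} for its general
form in Bethe ansatz solvable models.

The symmetry $w_{1b}=w_{b1}$ now implies $k\,dq_{b+1}/dk=q_b\,dq_2/dk$. We
define $q_0=k/(dq_2/dk)$ and a parameter $\lambda$ by $d\lambda=dk/q_0$,
with $\lambda=0$ at $k=0$. Then
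\begin{equation}
\frac{dq_{a+1}}{d\lambda}=q_a,\qquad
\av{w_{ab}}=\frac{q_aq_b}{q_0}\quad\mbox{for }(a,b)\ne(0,0).
\label{eq:wq}
\end{equation}
Since $q_a(0)=0$ for $a\ge1$, all these mean values are fixed by the
dispersion $q_2(k)$.

The dispersion was found by Pustilnik and
Matveev~\cite{Pustilnik14,Pustilnik15}. In our units their solution is
$k=\int_0^\lambda f(\sigma\lambda')d\lambda'$ and
$q_2=\int_0^\lambda k\,d\lambda'$, so that $q_0=f(\sigma\lambda)$. Here $f$
is the density of Bethe rapidities near the Fermi point of the weakly
coupled Lieb--Liniger gas. It satisfies
\begin{equation}
f(\lambda)=\int_{-\infty}^0
\frac{2f(\lambda')\,d\lambda'}{4\pi^2+(\lambda-\lambda')^2},
\qquad f(0)=1,
\end{equation}
and grows as $|\lambda|^{1/2}$ for $\lambda\to-\infty$. The case
$\sigma=-1$ corresponds to Lieb's type II branch, because $R\to-R$ maps
$H_{\rm KdV}(\beta)$ to $-H_{\rm KdV}(-\beta)$. The Laplace transforms
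$f_\pm(s)$ of $f(\pm\lambda)$ obey
$f_+(i\omega)+(1-e^{-2\pi|\omega|})f_-(-i\omega)=0$. The function
\begin{equation}
\Gamma_*(s)=\frac{\Gamma(1+s)}{\sqrt{2\pi s}\,(s/e)^s}
\end{equation}
satisfies $\Gamma_*(i\omega)\Gamma_*(-i\omega)=1/(1-e^{-2\pi|\omega|})$, so
the solution is $f_\pm=\Gamma_*^{\mp1}/s$. Consequently
\begin{equation}
q_a(\lambda)=\int_{1-i\infty}^{1+i\infty}\frac{ds}{2\pi i}\,
\frac{e^{s\lambda}}{s^{a+1}}\,[\Gamma_*(s)]^{-\sigma},\qquad
\frac{k}{k_*}=q_1(\lambda).
\label{eq:q}
\end{equation}

The operator $R_{xx}^3$ is annihilated by $\sh$, so we look for
combinations of the $w$'s and $M$'s with the same property. The product
defined by symmetric point splitting is commutative, and $\sh$ acts on it
by the Leibniz rule. Equation~(\ref{eq:Dw}) then gives
\begin{align}
\sh M_{01|01}&=w_{11}, & \sh M_{01|03}&=w_{13}+M_{01|02},\nonumber\\
\sh M_{01|12}&=M_{01|02}, & \sh M_{02|02}&=w_{22}+2M_{01|02}.
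\end{align}
It follows that $\sh$ annihilates the five operators $I_i$ listed below. By
Eqs.~(\ref{eq:M0}) and (\ref{eq:wq}) their mean values are
$\av{I_i}=X_i/q_0$:
\begin{subequations}
\label{eq:X}
\begin{align}
I_1&=2w_{02}-w_{11}, & X_1&=2q_0q_2-q_1^2,\\
I_2&=w_{03}-w_{12}+M_{01|01}, & X_2&=q_0q_3-q_1q_2,\\
I_3&=2w_{04}-2w_{13}+w_{22}, & X_3&=2q_0q_4-2q_1q_3+q_2^2,\\
I_4&=w_{05}-w_{14}+M_{01|03}-M_{01|12}, & X_4&=q_0q_5-q_1q_4,\\
I_5&=w_{23}-M_{01|03}+3M_{01|12}-M_{02|02}, & X_5&=q_2q_3 .
\end{align}
\end{subequations}

All $I_i$ have level at most six, and we can list the integrals of all such
invariant operators. The integral of a term with $r$ fields and $j$
derivatives is specified by a symmetric polynomial of degree $j$ in momenta
$p_1,\ldots,p_r$ whose sum is zero. Terms with $r=0$ are excluded by
Eq.~(\ref{eq:level}), and those with $r=1$ integrate to zero. The shift
$\sh$ sets one momentum to zero, so an invariant polynomial is divisible by
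$p_1\cdots p_r$. In particular $j\ge r$, and $r+j/2\le6$ then requires
$r\le4$. For $r=4$ the only polynomial is $p_1p_2p_3p_4$. For $r=3$ the
only one of even degree $j\le6$ is $(p_1p_2p_3)^2$. For $r=2$ the degrees
$2,4,6,8$ are allowed. Up to total derivatives, each $I_i$ is thus a linear
combination of
\begin{equation}
(\partial_xR)^2,\quad(\partial_x^2R)^2,\quad(\partial_x^3R)^2,\quad
(\partial_x^4R)^2,\quad R_{xx}^3,\quad R_x^4 .
\label{eq:six}
\end{equation}

The last operator can be eliminated. The commutator
$\partial_1\int dx\,R_x^3$ has zero mean value in any eigenstate. It has
level six, and it is invariant because $[\sh,\partial_1]=\partial_x$. Its
quartic part comes from a single contraction with $T$ and equals
$3\int dx\,R_x^2\,\partial_x(RR_x)=2\int dx\,R_x^4$. Hence $\av{R_x^4}$ is
a linear combination of the mean values of the other five operators in
(\ref{eq:six}).

We conclude that the five functions $X_i/q_0$ are linear combinations of
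the five functions $\av{(\partial_x^jR)^2}$, $j=1,\ldots,4$, and $F$. Each
coefficient is a number, independent of $k$ and $\sigma$, times the power
of $\beta$ fixed by dimensional analysis. If the $X_i$ are linearly
independent, this relation can be inverted.

\section{Damping in the crossover regime}
\label{sec:F}

We now show that the $X_i$ are independent and carry out the inversion. It
suffices to do this for $\sigma=+1$, since the numerical coefficients do
not depend on $\sigma$. We introduce the dimensionless quantities
\begin{equation}
y=-\beta\lambda,\qquad \tilde X_i=(-\beta)^{\nu_i}X_i,\qquad
(\nu_1,\ldots,\nu_5)=(2,3,4,5,5).
\end{equation}
Let us find all combinations $Y=\sum_iz_i\tilde X_i$ for which
$Y/q_0=O(k^8)$ both at small and at large $k$.

Large $\lambda$ corresponds to small $s$ in Eq.~(\ref{eq:q}), where
$1/\Gamma_*\simeq\sqrt{2\pi s}$. This gives
\begin{equation}
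q_a\simeq\sqrt{\frac2\lambda}\,\frac{(2\lambda)^a}{(2a-1)!!},\qquad
k^2\simeq8\lambda .
\end{equation}
For $i=1,2,3$ the ratio $X_i/q_0$ is $O(k^7)$. The other two ratios grow as
$k^9$, with $X_4\simeq-\frac{8}{945}q_0^2(2\lambda)^5$ and
$X_5\simeq\frac{21}{945}q_0^2(2\lambda)^5$. The condition at large $k$
therefore requires, for some number $t$,
\begin{equation}
z_4=21t,\qquad z_5=8t .
\label{eq:z45}
\end{equation}

Small $\lambda$ corresponds to large $s$. Stirling's series yields the
asymptotic expansion
\begin{equation}
(-\beta)^aq_a=\sum_{j\ge0}\delta_j\frac{y^{j+a}}{(j+a)!},\qquad
\sum_{j\ge0}\delta_jv^j=\exp\bigl(v+A_3v^3+A_5v^5+A_7v^7+\ldots\bigr),
\end{equation}
with $A_3=-24/5$, $A_5=6912/35$ and $A_7=-746496/35$. The coefficient of
$y^N/N!$ in $(-\beta)^{a+b}q_aq_b$ is
$\sum_j\binom Nj\delta_{j-a}\delta_{N-j-b}$. We find
$\tilde X_1=y^3/3+O(y^4)$, whereas $\tilde X_1+\tilde X_2$, $\tilde X_3$,
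$\tilde X_4$ and $\tilde X_5$ start at order $y^5$. Their coefficients are
listed in Table~\ref{tab}.

\begin{table}[tb]
\caption{Coefficients of $y^N/N!$ in the expansions for small $\lambda$.
The row $N=9$ is used only for the check in Eq.~(\ref{eq:k9}).}
\label{tab}
\begin{ruledtabular}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
$N$ & $\tilde X_1+\tilde X_2$ & $\tilde X_3$ & $\tilde X_4$ & $\tilde X_5$\\
\hline
5 & $12A_3$ & $2$ & $-4$ & $10$\\
6 & $42A_3$ & $7$ & $-14$ & $35$\\
7 & $72A_3+30A_5$ & $12+30A_3$ & $-24$ & $63$\\
8 & $\frac{165}2A_3+63A_3^2+135A_5$ & $\frac{55}4+114A_3$
  & $-\frac{55}2-21A_3$ & $77+84A_3$\\
9 & $\frac{143}2A_3+231A_3^2+275A_5+56A_7$
  & $\frac{143}{12}+220A_3+140A_5$
  & $-\frac{143}6-77A_3$ & $\frac{143}2+330A_3$
\end{tabular}
\end{ruledtabular}
\end{table}

The orders $y^3$ and $y^4$ of $Y$ vanish if and only if $z_1=z_2$. With
Eq.~(\ref{eq:z45}), the orders $y^5$ and $y^6$ vanish if and only if
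$z_3=2t-6A_3z_1$. The order $y^7$ then gives
\begin{equation}
(30A_5-180A_3^2)z_1+(24+60A_3)t=\frac{62208}{35}z_1-264\,t=0 .
\end{equation}
Thus $z_1=z_2=385t/2592$ and $z_3=113t/18$. The leading term of $Y$ is
\begin{equation}
Y\simeq\bigl[(135A_5-621A_3^2)z_1+(66+459A_3)t\bigr]\frac{y^8}{8!}
=\frac{9174-10686}{5}\,\frac{t\,y^8}{8!}=-\frac{3t}{400}\,y^8 .
\label{eq:Y8}
\end{equation}

If $Y$ vanishes identically, then $t=0$ and all $z_i$ are zero. The $X_i$
are therefore linearly independent. By Sec.~\ref{sec:mean}, the function
$\beta^8q_0F$ is then a linear combination of the $\tilde X_i$. It
satisfies both conditions on $Y$ because of the bound (\ref{eq:bound}).
Comparing Eqs.~(\ref{eq:small}) and (\ref{eq:Y8}) gives $t=-10/3$.
Inserting $\beta=\sigma/12$, we obtain the crossover function
\begin{equation}
\boxed{\;
\begin{aligned}
F=\frac{320}{q_0}\Bigl\{&\,
\sigma\bigl[378\,(q_0q_5-q_1q_4)+144\,q_2q_3+385\,(q_0q_3-q_1q_2)\bigr]\\
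&-1356\,(2q_0q_4-2q_1q_3+q_2^2)-4620\,(2q_0q_2-q_1^2)\Bigr\}.
\end{aligned}\;}
\label{eq:F}
\end{equation}
Together with the integrals (\ref{eq:q}), this determines the damping
(\ref{eq:gamma}) for every value of $k/k_*$.

The coefficient $1/40$ was used as input. All other expansion coefficients
are predictions of Eq.~(\ref{eq:F}). We compare three of them with
calculations that do not use Sec.~\ref{sec:mean}.

Consider first the phonon regime, $\sigma=+1$ and $k\gg1$. We expand
$1/\Gamma_*(s)=\sqrt{2\pi s}\,\exp[s(\ln s+\gamma_E-1)+O(s^2)]$, where
$\gamma_E$ is Euler's constant, and set $\lambda=\mu+1+\ln4\mu$. Then
\begin{equation}
q_a=\sqrt{\frac2\mu}\,\frac{(2\mu)^a}{(2a-1)!!}
\Bigl[1+\frac{r_a}{\mu}+O(\mu^{-2})\Bigr],\qquad
r_a=\bigl(a-\tfrac12\bigr)
\bigl[\psi(a-\tfrac12)-\psi(\tfrac12)\bigr],
\end{equation}
where $\psi$ is the digamma function. For $a=0,\ldots,5$ the $r_a$ are
$-1,0,3,\frac{20}3,\frac{161}{15},\frac{528}{35}$. In units of
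$q_0^2(2\mu)^4$ we find $378X_4+144X_5\to-\frac{2176}{525}$ and
$-1356X_3\to\frac{2260}{525}$. Since $q_0(2\mu)^4\simeq k^7/64$,
\begin{equation}
F\simeq\frac45k^7,\qquad \sigma=+1,\quad k\gg1 .
\label{eq:k7}
\end{equation}
In this regime we can also treat $T$ as a perturbation. The two-phonon
state lies $3\beta kp(k-p)$ below the phonon, and first-order perturbation
theory gives $F=(2/\beta)\int_0^kdp\,[kp(k-p)]^2=k^7/(15\beta)$. This
agrees with Eq.~(\ref{eq:k7}).

Next consider $k\ll1$. The last row of Table~\ref{tab} gives $-32136\,t/5$
for the coefficient of $y^9/9!$ in $Y$. With $q_0\simeq1+y$ and
$k\simeq\lambda(1+y/2)$ we obtain
\begin{equation}
F=\frac{k^8}{40}+\frac{187}{2835}\,\beta k^9+O(k^{10}).
\label{eq:k9}
\end{equation}
To check this we treat $\beta V$ as a perturbation of the free fermions. It
connects $|k\rangle$ to states with two particles of momenta $k(1-v)$ and
$k(1-v')$, where $v,v'<1<v+v'$. Their eigenvalue of $T$ is lower by
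$k^2vv'$. Apart from powers of $k$, the matrix elements of $V$ and of
$-\int dx\,R_{xx}^3/2\pi$ are $v^2-v'^2$ and $6[J(v,v')-J(v',v)]$, where
$J(v,v')=v^2\int_{v'-1}^{1-v}dp\,p^2(v+p)^2$. The first-order change of $F$
is therefore
\begin{equation}
12\beta k^9\int_0^1dv\int_{1-v}^1dv'\,J(v,v')\,\frac{v^2-v'^2}{vv'}
=12\beta k^9\,\frac{187}{34020},
\end{equation}
in agreement with Eq.~(\ref{eq:k9}).

Finally, for $\sigma=-1$ and $k\gg1$, Eq.~(\ref{eq:q}) gives
$q_a\simeq(2\lambda)^{a+1/2}/[\pi(2a+1)!!]$. The leading terms of $X_4$ and
$X_5$ no longer cancel, and
\begin{equation}
F\simeq\frac{2048}{1155\pi}\,(3\pi k)^{11/3},
\qquad \sigma=-1,\quad k\gg1 .
\label{eq:soliton}
\end{equation}
The classical soliton $R=h/\cosh^2(\sqrt h\,x)$ has momentum
$k=h^{3/2}/3\pi$ and $-\int dx\,R_{xx}^3/2\pi=2048\,h^{11/2}/(1155\pi)$.
This reproduces Eq.~(\ref{eq:soliton}).

Let us restore the units for a gas with nearly contact interaction, where
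$m_*=4m\sqrt K/3$ and $k_*=k_0/(4\sqrt K)$. Equation~(\ref{eq:gamma})
becomes
\begin{equation}
\gamma_k=\frac{9\pi}{2^{22}}\,\frac{\Lambda^2mc^2}{K^{11/2}}\,
F\bigl(4\sqrt K\,k/k_0\bigr).
\label{eq:contact}
\end{equation}
For a three-body energy density $-\alpha n^3/m$, Eq.~(\ref{eq:Lambda})
gives $\Lambda\simeq-8\alpha K^2/\pi^2$. The limit (\ref{eq:k7}) then
yields
\begin{equation}
\frac1{\tau_k}=\frac{144\sqrt2}{5\pi}\,\frac{\alpha^2\rho^2}{m}
\Bigl(\frac{k}{\sqrt8\,mc}\Bigr)^7 .
\end{equation}
This is Eq.~(15) of Ref.~\onlinecite{Ristivojevic14}, including the
prefactor, which provides a check of the coupling (\ref{eq:Hprime}).

\section{Summary and Conclusions}

We have calculated the zero-temperature damping of the sound mode of a
weakly interacting one-dimensional Bose gas through the whole crossover
from fermions to phonons. The width proportional to $k^2$ estimated in
Ref.~\onlinecite{Lange12} is the spread (\ref{eq:width}) of a bare phonon
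over eigenstates. The damping of the quasi-particle is the much smaller
rate (\ref{eq:gamma}), with the universal function (\ref{eq:F}). The known
$k^8$ and $k^7$ laws are its two limits. Our result overlaps with that of
Ref.~\onlinecite{Ristivojevic16} for $k_*\ll k\ll k_0$, and thus fills the
range of momenta left open there. For a concave dispersion it gives the
decay rate of the quantum soliton.

The function $F$ is an exact property of the quantum KdV model and contains
all orders in $k/k_*$. Its relation to the damping of the Bose gas holds to
leading order in $1/K$ and $k/k_0$. We have used two published results, the
commuting charges of Ref.~\onlinecite{Buryak16} and the dispersion of
Refs.~\onlinecite{Pustilnik14,Pustilnik15}. The golden rule and the
infinite-volume limits, including the limit $k'\to k$ in
Eq.~(\ref{eq:offdiag}), are treated as usual in many-body theory, without
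rigorous error bounds. The resulting formula reproduces three coefficients
which were not used to construct it.

The sum rule requires the initial state to be the highest one at its
momentum. It therefore applies at temperatures small compared with the
energy of the emitted phonon, which is of order $k_*^2/m_*$ in the
crossover. Thermal damping at higher temperatures is not covered by our
calculation.

\end{document}
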